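\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\mot}{\mathsf M}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\Sm}{\mathsf S}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Algebraic cycles on $\Mbar_{2,n}$ with at most $13$ markings}
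\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $n\le 13$ and over every field, the Chow motive of $\Mbar_{2,n}$ is a direct summand of a sum of Tate motives and Tate twists of the motive $\Sm[12]$ of the Ramanujan cusp form. The bound is sharp. In particular, all homologically trivial cycles on these spaces come from $\Mbar_{1,11}$. For $n=10$, we determine the motive exactly and prove an isomorphism of Chow groups predicted by Canning, Kong, Pandharipande, Petersen, Pixton, and Schmitt from Beilinson's conjectures. Their arithmetic prediction for $\Mbar_{2,n}$ with $n\le 13$ is shown to be equivalent to the prediction for the single space $\Mbar_{1,11}$.

The main tool is a motivic Poisson summation formula which exchanges binary sextics with binary forms of lower degree.
\end{abstract}

\tableofcontents

\section{Introduction}

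\subsection{Homologically trivial cycles}
Let $X$ be a smooth proper Deligne--Mumford stack over $\mathbb Z$, and let $F$ be a field. We write\footnote{Chow groups and motives have rational coefficients throughout.}
\[
\CH(X_F)_0\subset \CH(X_F)
\]
for the kernel of the cycle class map. For $\Mbar_{1,n}$ with $n\le 10$ and $\Mbar_{2,n}$ with $n\le 9$, the kernel vanishes by the work of Belorousski \cite{Bel} and Canning--Larson \cite{CL}. With one more marking, odd cohomology appears, and the kernel over $\mathbb C$ is no longer zero.

Canning, Kong, Pandharipande, Petersen, Pixton, and Schmitt \cite{CKPPPS} recently found a tautological class $\mathsf Q$ on $\Mbar_{2,14}$ which vanishes in cohomology and which they expect to be nonzero in Chow. To place $\mathsf Q$ in context, they worked out what Beilinson's conjectures say about fewer markings. Let
\[
\Mbar_{1,11}\ \stackrel{p}{\longleftarrow}\ \Mbar_{1,12}\ \stackrel{q}{\longrightarrow}\ \Mbar_{2,10}
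\]
be the map forgetting the marking $12$ and the map gluing the markings $11$ and $12$. The following statements are predicted in \cite[Sections 6.2 and 6.3]{CKPPPS}.
\begin{enumerate}[(P1)]
\item For every $F$, the group $\CH((\Mbar_{1,11})_F)_0$ is the sign-isotypical part of $\CH((\Mbar_{1,11})_F)$.
\item For every $F$, the map $q_*p^*:\CH_k((\Mbar_{1,11})_F)_0\to\CH_{k+1}((\Mbar_{2,10})_F)_0$ is bijective.
\item For $n\le 13$, we have $\CH((\Mbar_{2,n})_\Q)_0=0$.
\end{enumerate}
We prove (P1) and (P2), and we reduce (P3) to genus $1$.

\subsection{The motive of \texorpdfstring{$\Mbar_{2,n}$}{M2n}}
Let $\mot(X)$ be the Chow motive of $X$, and let $\LL$ be the Lefschetz motive. Following Consani--Faber \cite{CF}, we define
\[
\Sm[k]=\mot(\Mbar_{1,k-1})^{\sgn}\,,
\]
the summand on which the symmetric group $\Sigma_{k-1}$ acts by the sign. The cohomology of $\Sm[k]$ is that of Scholl's motive \cite{Scholl} of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$.

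\begin{thm}\label{main}
Let $n\le 13$. Over every field, $\mot(\Mbar_{2,n})$ is a direct summand of a finite direct sum of motives of the form $\LL^i$ and $\Sm[12]\otimes\LL^j$.
\end{thm}

The statement fails for $n=14$, since $\Mbar_{2,14}$ carries holomorphic $17$-forms. The first case with odd cohomology can be made completely explicit.

\begin{thm}\label{ten}
Over every field, there are decompositions
\[
\mot(\Mbar_{1,11})=\Sm[12]\oplus T_1\,,\qquad \mot(\Mbar_{2,10})\cong(\Sm[12]\otimes\LL)\oplus T_2\,,
\]
where $T_1$ and $T_2$ are direct sums of powers of $\LL$, and $\Sm[12]\otimes\LL$ is embedded by $q_*p^*$.
\end{thm}

The cycle class map is injective on powers of $\LL$ and zero on $\Sm[12]$. Moreover, pullback along a forgetful map is injective on Chow groups. We therefore obtain the following result.

\begin{cor}\label{maincor}
Predictions \textup{(P1)} and \textup{(P2)} hold. For $10\le n\le 13$ and every field $F$, the group $\CH((\Mbar_{2,n})_F)_0$ is spanned by the images of $\CH((\Mbar_{1,11})_F)_0$ under finitely many correspondences defined over the prime field, and
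\[
\CH((\Mbar_{2,n})_F)_0=0\quad\Longleftrightarrow\quad\CH((\Mbar_{1,11})_F)_0=0\,.
\]
\end{cor}

The even cohomology of $\Mbar_{2,n}$ is tautological in our range \cite{Petersen}. Hence the vanishing on the right, over a given field, implies that the whole Chow ring of $\Mbar_{2,n}$ over that field is tautological for all $n\le 13$.

\subsection{Path of the proof of Theorem \ref{main}}
A curve of genus $2$ is a double cover $y^2=f(x)$ with $f$ a binary sextic. The part of the motive of $\M_{2,n}$ which is not visible with fewer markings is the analogue of the character sum
\[
\sum_f\ \sum_{x_1,\dots,x_n}\chi\big(f(x_1)\cdots f(x_n)\big)\,,
\]
with $\chi$ the quadratic character and $n$ even. Poisson summation replaces forms $f$ of degree $d$ by forms $g$ of degree $n-d-2$. A motivic version is proven in Section \ref{sec:poisson}. For sextics, the dual curves $y^2=g(x)$ have genus $0$ when $n\le 10$ and genus $1$ when $n=12$. For $n=14$, they have genus $2$ again, and the reduction stops exactly where $\mathsf Q$ appears.

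Two difficulties remain for $n=12$. The first is that the dual curves contribute the motive $\Sm[14]$, whose cohomology vanishes. In Section \ref{sec:14}, we show that the motive itself vanishes by computing a sum over plane quartics in two ways. The second is that the separate strata where the points $x_i$ collide contribute modular forms of level $2$. In Section \ref{sec:main}, we assemble the strata by a blowup, after which the level $2$ contributions are Tate.

\subsection{Path of the proof of Theorem \ref{ten}}
For $n=10$, Poisson summation shows that the sum over all sextics, singular ones included, is Tate. Modulo Tate motives, $\Mbar_{2,10}$ differs from the space of pointed sextics only by the replacement of cusps by elliptic tails. The replacement adds one copy of $\Sm[12]\otimes\LL$, which we identify with the image of $q_*p^*$ in Section \ref{sec:ten}.

\subsection{Earlier work and scope}
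For point counts, the description of pointed hyperelliptic curves by quadratic character sums is due to Bergstr\"om \cite{Berg}. The exchange of the degrees $d$ and $n-d-2$ is the functional equation of quadratic Dirichlet $L$-functions, whose relation to hyperelliptic moduli is studied by Diaconu--Pa\c sol \cite{DP}. Our proof of the summation formula is the usual incidence argument for the Radon transform, see \cite{Bry}. Identities of point counts or of cohomology do not by themselves control Chow groups, so all steps here are carried out in the category of motives.

Our results fall short of the arithmetic predictions of \cite{CKPPPS}. We do not prove the vanishing of $\CH((\Mbar_{1,11})_\Q)_0$, and we do not study the Chow class of $\mathsf Q$. For $11\le n\le 13$, we also do not prove that the summand in Theorem \ref{main} is itself a direct sum of twists of $\one$ and $\Sm[12]$.

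\section{Motives}\label{sec:motives}

\subsection{Conventions}
Specialization of cycles is compatible with composition of correspondences. It therefore suffices to prove Theorems \ref{main} and \ref{ten} over $\Q$. The ground field is $\Q$ from now on, except in Section \ref{sec:14}, where it is $\mathbb C$.

We use the categories $\DM(X)$ of constructible motives with their six operations \cite{CD}, extended to Deligne--Mumford stacks by descent \cite[Appendix A]{Khan}. For $a:X\to T$ and $\F\in\DM(X)$, let
\[
\mot(X/T,\F)=a_!\F\,.
\]
We omit $T$ when it is a point and $\F$ when it is the unit $\one$. Pullbacks of $\F$ are again denoted by $\F$. Thus $\mot(\A^1)=\LL$, and $\mot(X)$ is the Chow motive when $X$ is smooth and proper.

We freely use base change, the K\"unneth formula, the formulas for affine and projective bundles, and the localization triangle
\[
\mot(X\smallsetminus Z,\F)\longrightarrow\mot(X,\F)\longrightarrow\mot(Z,\F)
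\]
for $Z\subset X$ closed. Passing to a quotient by a finite group takes invariants. A motive vanishes if its pullback to every geometric point vanishes.

By a \emph{class}, we mean a triangulated subcategory of the motives over the ground field which is closed under direct summands and Tate twists. Let
\[
\TT\subset\CC
\]
be the classes generated by $\one$ and by $\one,\Sm[12]$, respectively. Objects of $\TT$ are called \emph{Tate}. We will often apply localization in the form of \emph{inclusion--exclusion}: if $Z_i\subset X$ are finitely many closed subsets, and the motives of $X$ and of all intersections of the $Z_i$, with coefficients in $\F$, lie in a class, then so does $\mot(X\smallsetminus\bigcup Z_i,\F)$.

\subsection{Three formal lemmas}

\begin{lem}\label{nil}
Let $\DD$ be a class, and let $m\ge1$. If the cone of $u:A\otimes\LL^m\to A$ lies in $\DD$, then $A\in\DD$.
\end{lem}
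\begin{proof}
For any two constructible motives, $\mathrm{Hom}(A\otimes\LL^N,B)=0$ when $N$ is large. Indeed, by duality and d\'evissage, the claim reduces to the vanishing of the higher Chow groups $\CH^N(X,j)$ for fixed $X$ and $j$. Hence some iterate of $u$ is zero, and $A$ is a summand of the cone of that iterate. The latter cone is built from twists of the cone of $u$.
\end{proof}

\begin{lem}\label{torsor}
Let $\DD$ be a class.
\begin{enumerate}[\textup{(i)}]
\item[\textup{(i)}] If $X\to Y$ is a torsor under a split connected linear group $G$, and $\F\in\DM(Y)$, then $\mot(X,\F)\in\DD$ if and only if $\mot(Y,\F)\in\DD$.
\item[\textup{(ii)}] Over $\mathbb C$, let a connected linear group $G$ act on $(X,\F)$, and let $X_0$ be a fibre of an equivariant map from $X$ to a single orbit. If $\mot(X_0,\F)\in\DD$, then $\mot(X,\F)\in\DD$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is clear for $\mathbb G_a$. For $\Gm$, apply Lemma \ref{nil} to the triangle
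\[
\mot(X,\F)\to\mot(Y,\F)\otimes\LL\to\mot(Y,\F)
\]
given by the zero section of the associated line bundle. We obtain (i) for a Borel subgroup $B\subset G$. The motive of the flag bundle $X/B$ is a nonempty direct sum of twists of that of $Y$, which proves (i) for $G$.

For (ii), the map $G\times X_0\to X$ is a torsor under the stabilizer. Apply (i) to $G$ and to the identity component of the stabilizer, and take invariants under the component group.
\end{proof}

\begin{lem}\label{weights}
A Chow motive in $\CC$ is a summand of a finite direct sum of motives $\LL^i$ and $\Sm[12]\otimes\LL^j$. A Chow motive in $\TT$ is a direct sum of powers of $\LL$.
\end{lem}
\begin{proof}
For Chow motives $P,P'$ and $i>0$, we have $\mathrm{Hom}(P,P'[i])=0$. By Bondarko \cite[Theorem 4.3.2 and Proposition 5.2.2]{Bon}, the listed generators therefore define a bounded weight structure on $\CC$, whose heart consists of the summands of their finite sums. By the same vanishing, a Chow motive in $\CC$ receives no nonzero maps from objects of negative weights and has none to objects of positive weights. So it lies in the heart. The argument for $\TT$ is the same.
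\end{proof}

\subsection{Kummer motives}
Let $s$ be a section of the square of a line bundle on $X$. Let $\K(s)\in\DM(X)$ be the anti-invariant part of the motive of the double cover $y^2=s$. The motive $\K(s)$ vanishes along $s=0$, and
\[
\K(st)=\K(s)\otimes\K(t)\,,\qquad \mot(\A^1,\K(t))=0\,.
\]
The motive $\K(s^2)$ is the extension by zero of $\one$ from $s\neq0$. We write $[x,y]$ for the determinant of two points of $\PP^1$. The \emph{diagonal strata} of a power of a curve are the loci with a fixed pattern of equalities among the coordinates.

The next lemma accounts for all contributions of genus $0$.

\begin{lem}\label{genus0}
Let $T\subset\A^N$ be a locally closed union of diagonal strata, and let $A,B$ be lists of indices. Suppose that, at every point of $T$, the divisor $\sum_{b\in B}(t_b)$ has at most two points of odd multiplicity. Then
\[
\mot\Big(T,\K\Big(\prod_{a\in A}\prod_{b\in B}(t_a-t_b)\Big)\Big)\in\TT\,.
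\]
If $|A|$ and $|B|$ are even, the same holds for $T\subset(\PP^1)^N$ with $[t_a,t_b]$ in place of $t_a-t_b$.
\end{lem}
\begin{proof}
We work on one stratum where the Kummer motive is not zero. After discarding squares, we may assume that all $t_i$ are distinct, that $A$ and $B$ are disjoint sets, and that $|B|\le2$. For $i\notin B$, substitute
\[
t_i=t_b+u_i^2\quad\text{if }B=\{b\}\,,\qquad t_i=t_b+\frac{t_{b'}-t_b}{1-u_i^2}\quad\text{if }B=\{b,b'\}\,.
\]
No substitution is needed if $B$ is empty. We obtain a finite \'etale cover on which the Kummer motive is trivial. The cover is the complement of a hyperplane arrangement over $\Q$, so its motive is Tate. In the projective case, stratify further according to which point, if any, is $\infty$. The factors involving $\infty$ contribute even powers of $-1$.
\end{proof}

\section{Poisson summation}\label{sec:poisson}

\subsection{The summation formula}
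Let $n\ge 2$ be even. Let $E$ be a vector bundle of rank $r$ on $T$, and let
\[
\phi_i:E\to L_i\,,\qquad 1\le i\le n\,,
\]
be maps to squares of line bundles. The linear relations among the $\phi_i$ form a closed cone
\[
K=\Big\{c\in\bigoplus L_i^\vee\ :\ \sum c_i\phi_i=0\Big\}\,.
\]
All projectivizations below parametrize lines.

\begin{prop}\label{poisson}
There is an isomorphism
\[
\mot\big(\PP E/T,\K(\textstyle\prod\phi_i)\big)\ \cong\ \LL^{r-n/2}\otimes\mot\big(\PP K/T,\K((-1)^{n/2}\textstyle\prod c_i)\big)\,.
\]
If $\Sigma_n$ acts on the data by permuting the indices, the isomorphism is equivariant after one side is twisted by the sign.
\end{prop}
\begin{proof}
Let $P=\PP(\bigoplus L_i^\vee)$ and $\F=\K((-1)^{n/2}\prod c_i)$. We have $\mot(P/T,\F)=0$. We compute the motive of
\[
I=\Big\{(e,c)\in\PP E\times_TP\ :\ \sum c_i\phi_i(e)=0\Big\}
\]
in two ways. The complement of $I$ is an $\A^{r-1}$-bundle over $P\smallsetminus\PP K$. Two localization triangles then give
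\[
\mot(I/T,\F)\cong\LL^{r-1}\otimes\mot\big((P\smallsetminus\PP K)/T,\F\big)[1]\cong\LL^{r-1}\otimes\mot(\PP K/T,\F)\,.
\]

Next, project $I$ to $\PP E$. Where some $\phi_i(e)$ vanishes, the coordinate $c_i$ is unconstrained, and the pushforward of $\F$ is zero. On the complement, the coordinates $b_i=c_i\phi_i(e)$ trivialize $I$. Hence
\[
\mot(I/\PP E,\F)\cong\K(\textstyle\prod\phi_i)\otimes J\,,
\]
where $J$ is the motive of the hyperplane $\sum b_i=0$ in $\PP^{n-1}$ with coefficients in $\K((-1)^{n/2}\prod b_i)$. Put $b_i=(-1)^iy_i^2$. Then $J$ is the part of the motive of the split quadric $\sum(-1)^iy_i^2=0$ which is anti-invariant under each sign change of a coordinate. So $J\cong\LL^{n/2-1}$, spanned by the difference of the two rulings. A transposition of the $b_i$ lifts to a reflection of the quadric preserving $\prod y_i$, and therefore acts on $J$ by $-1$.
\end{proof}

\subsection{Binary forms}\label{sec:binary}
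Let $V_d$ be the space of binary forms of degree $d$, with $V_d=0$ for $d<0$. Let $V_d^\circ\subset V_d$ be the open set of squarefree forms. For even $d$ and $n$, define
\[
\mathsf Y_{d,n}=\mot\Big(\PP V_d\times(\PP^1)^n,\ \K\big(f(x_1)\cdots f(x_n)\big)\Big)\,.
\]
For a locally closed $T\subset(\PP^1)^n$, let $\mathsf Y_{d,n}(T)$ be the same motive taken over $T$.

We apply Proposition \ref{poisson} to the evaluations $\phi_i(f)=f(x_i)$. To a relation $c\in K$, we associate the \emph{dual form}
\begin{equation}\label{dual}
g(t)=\sum_{i=1}^nc_i\prod_{j\neq i}(t-x_j)\,,
\end{equation}
written in an affine chart containing all the $x_i$. The equations of $K$ say exactly that $\deg g\le n-d-2$. As a binary form of degree $n-d-2$, the dual form is independent of the chart up to a nonzero scalar. Let
\[
K^\flat\subset K
\]
be the closed subset where $g$ is zero or has at most two roots of odd multiplicity.

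\begin{prop}\label{flat}
Over every diagonal stratum of $(\PP^1)^n$, the motive of $\PP K^\flat$ with coefficients in $\K((-1)^{n/2}\prod c_i)$ is Tate.
\end{prop}
\begin{proof}
We begin with the motivic Jacobi sums. Let $\mathcal J_m\in\DM(\A^1)$ be the pushforward with compact supports of $\K((-1)^{\lfloor m/2\rfloor}c_1\cdots c_m)$ under $s=c_1+\dots+c_m$. We claim:
\begin{enumerate}
\item[$(*)$] $\mathcal J_m$ is built from twists and shifts of $\K(s)$ if $m$ is odd, and from twists and shifts of $\one$ and of the skyscraper $\delta_0$ at the origin if $m$ is even.
\end{enumerate}
The case $m=1$ is trivial. Over $s\ne0$, the substitution $c_1=su$ shows that $\mathcal J_2$ is constant with value $\mot(\A^1,\K(u(u-1)))$, which is a summand of $\mot(\Gm)$. The stalk at $0$ is $\mot(\Gm)$. So $(*)$ holds for $m=2$. In general, $\mathcal J_{m+2}$ is the additive convolution of $\mathcal J_m$ and $\mathcal J_2$. Convolution with $\delta_0$ is the identity, and convolution with $\one$ sends $\F$ to the constant motive $\mot(\A^1,\F)$, which is zero for $\F=\K(s)$. The claim follows.

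Now fix a stratum, with distinct points $z_1,\dots,z_k$ of multiplicities $m_1,\dots,m_k$. Let $A$ be the set of $j$ with $m_j$ odd, so $|A|$ is even. By Lemma \ref{torsor}, we may replace $\PP K^\flat$ by $K^\flat$ and lift the $z_j$ to $\A^2\smallsetminus 0$. Let $s_j$ be the sum of the $c_i$ at $z_j$. Then $c\in K$ if and only if $s$ is a relation among the evaluations at the $z_j$. By the residue theorem, such relations are uniquely of the form
\[
s_j=\frac{h(z_j)}{\prod_{l\ne j}[z_j,z_l]}\,,\qquad h\in V_{k-d-2}\,.
\]
The dual form is then $g(t)=h(t)\prod_j[t,z_j]^{m_j-1}$.

Push forward along $c\mapsto h$, and stratify by the vanishing of the $s_j$. By $(*)$, it suffices to treat each stratum with the coefficients
\[
\K\Big((-1)^{|A|/2}\prod_{j\in A}s_j\Big)=\K\Big(\prod_{j\in A}\Big(h(z_j)\prod_{l\notin A}[z_j,z_l]\Big)\Big)\,.
\]
The locus $h=0$ contributes only when $A$ is empty, and its contribution is Tate. On the locus $h\ne0$, divide by the scalings and order the roots of $h$. The divisor
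\[
\mathrm{div}(h)+\sum_{l\notin A}(z_l)
\]
is congruent to $\mathrm{div}(g)$ modulo $2$, so it has at most two points of odd multiplicity. Lemma \ref{genus0} now applies.
\end{proof}

If $n\le d+4$, the dual form has degree at most $2$, and $K^\flat=K$.

\begin{cor}\label{range}
If $n\le d+4$, then $\mathsf Y_{d,n}(T)\in\TT$ for every locally closed union $T$ of diagonal strata. In particular, $\mathsf Y_{d,n}\in\TT$.
\end{cor}

\subsection{Double covers}
Let $\mathcal H_d$ be the stack of smooth double covers $C\to P$ of a conic with $d$ branch points, where $d\in\{4,6\}$. We have $\mathcal H_6=\M_2$. The relative motive of $C$ is
\[
\one\oplus\mathsf H\oplus\LL\,,
\]
with $\mathsf H$ the anti-invariant part. The equation $y^2=f$ defines a map $V_d^\circ\to\mathcal H_d$ which is a torsor under $\mathrm{GL}_2/\mu_{d/2}$, see \cite{AV}. The pullback of $\mathsf H$ is the motive of $\PP^1$ with coefficients in $\K(f)$.

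Let $\mathsf Y^\circ_{d,n}$ be the part of $\mathsf Y_{d,n}$ over $\PP V_d^\circ$. For even $n$ and every class $\DD$, Lemma \ref{torsor} yields
\begin{equation}\label{compare}
\mot(\mathcal H_d,\mathsf H^{\otimes n})\in\DD\quad\Longleftrightarrow\quad\mathsf Y^\circ_{d,n}\in\DD\,.
\end{equation}
The same holds for the sign-isotypical parts. For odd $n$, the covering involution shows that $\mot(\mathcal H_d,\mathsf H^{\otimes n})=0$.

\section{Genus 1}\label{sec:genus1}

\subsection{Cusp form motives}
For a family of elliptic curves $E\to T$, we again write $\mot(E/T)=\one\oplus\mathsf H\oplus\LL$.

\begin{lem}\label{sign}
Let $\Sigma_{w+1}$ act on $E^{w+1}/E\cong E^w$, or on the isogenous kernel of the sum $E^{w+1}\to E$. The sign-isotypical part of the relative motive is $(\mathsf H^{\otimes w})^{\sgn}$.
\end{lem}
\begin{proof}
We must show that the projection from the first summand to the second is an isomorphism. The statement can be checked on geometric fibres and then, by the finite-dimensionality of motives of abelian varieties \cite{Kim}, in cohomology. The cohomology is $\Lambda^*U\otimes\Lambda^*U$, with $U$ the standard representation of $\Sigma_{w+1}$. The $\Lambda^aU$ are distinct irreducible representations, and $\Lambda^aU\otimes\sgn\cong\Lambda^{w-a}U$. So the sign part has dimension $w+1$. It therefore equals its subspace $\Lambda^wU\otimes\mathrm{Sym}^wH^1(E)$, which is the realization of $(\mathsf H^{\otimes w})^{\sgn}$.
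\end{proof}

The sign part vanishes on any locus fixed pointwise by a transposition which acts trivially on the coefficients. We may thus add or remove diagonals when computing sign parts. For example, the configuration space of $r\ge2$ points in $\A^1$ has no sign part. By Lemma \ref{torsor}, applied to the affine group and the zero class,
\begin{equation}\label{leaf}
\mot(\M_{0,r+1})\ \text{ has no sign part for }\Sigma_r\,.
\end{equation}

The Jacobian map $\mathcal H_4\to\M_{1,1}$ is the classifying stack of the $2$-torsion of the universal elliptic curve. Translations by torsion sections act trivially on motives. Hence
\begin{equation}\label{jac}
\mot(\mathcal H_4,\mathsf H^{\otimes w})=\mot(\M_{1,1},\mathsf H^{\otimes w})\,.
\end{equation}

\begin{lem}\label{equiv}
Let $w\ge2$ be even, and let $\DD\supset\TT$ be a class. If one of the motives
\[
\Sm[w+2]\,,\qquad\mot(\M_{1,1},\mathsf H^{\otimes w})^{\sgn}\,,\qquad\mathsf Y_{4,w}^{\sgn}
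\]
lies in $\DD$, then all three do.
\end{lem}
\begin{proof}
By Lemma \ref{sign}, the second motive is $\mot(\M_{1,w+1})^{\sgn}$. A boundary stratum of $\Mbar_{1,w+1}$ with a vertex of genus $1$ has a rational leaf, so it does not contribute to the sign part by \eqref{leaf}. The other boundary strata are Tate. We have compared the first two motives.

A quartic which is not squarefree has at most two roots of odd multiplicity. After ordering the roots, Lemma \ref{genus0} shows that $\mathsf Y_{4,w}^\circ\to\mathsf Y_{4,w}$ has a Tate cone. We conclude by \eqref{compare} and \eqref{jac}.
\end{proof}

By Corollary \ref{range}, the motives $\Sm[w+2]$ are Tate for even $w\le8$. We will need one more case.

\begin{prop}\label{s14}
We have $\Sm[14]=0$.
\end{prop}

Proposition \ref{s14} will be proven in Section \ref{sec:14}, using only the results which precede it.

\subsection{Consequences}
The invariant part of $\mathsf H^{\otimes2}$ under the transposition is $\LL$. The complement of the sign part in $\mathsf H^{\otimes w}$ is therefore a summand of a sum of copies of $\mathsf H^{\otimes(w-2)}\otimes\LL$. By induction, Lemma \ref{equiv} and Proposition \ref{s14} give
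\begin{equation}\label{g1}
\mot(\M_{1,1},\mathsf H^{\otimes w})\in\TT\ \text{ for }w\le9\,,\qquad
\mot(\M_{1,1},\mathsf H^{\otimes w})\in\CC\ \text{ for }w\le13\,.
\end{equation}

\begin{cor}\label{m1}
The motive $\mot(\M_{1,m})$ lies in $\TT$ for $m\le10$ and in $\CC$ for $m\le14$. If $\Sigma_2$ exchanges two markings, then
\[
\mot(\M_{1,11})^{\Sigma_2}\in\TT\,,\qquad\mot(\M_{1,15})^{\Sigma_2}\in\CC\,.
\]
\end{cor}
\begin{proof}
The space $\M_{1,m}$ is open in the fibre power $E^{m-1}$ of the universal curve, and the complement is stratified by spaces $\M_{1,m'}$ with $m'<m$. The first claim follows from \eqref{g1}. For the second, take as origin a marking fixed by $\Sigma_2$. Since $\mathrm{Sym}^2E$ is a $\PP^1$-bundle over $E$, the relative motive of $E^{m-1}/\Sigma_2$ involves $\mathsf H^{\otimes w}$ only for $w\le m-2$.
\end{proof}

For a tuple $\mathbf m=(m_1,\dots,m_b)$ of nonnegative integers with even sum, define
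\[
\mathsf N(\mathbf m)=\mot\Big(\PP V_4^\circ\times(\PP^1)^b,\ \K\big(f(x_1)^{m_1}\cdots f(x_b)^{m_b}\big)\Big)\,.
\]
Let $w$ be the number of odd entries of $\mathbf m$, and let $r$ be the number of positive even entries. A positive even entry forces $x_j$ to avoid the roots of $f$. Such conditions are the source of modular forms of level $2$.

\begin{cor}\label{N}
If $w+2r\le8$, then $\mathsf N(\mathbf m)\in\TT$. If $w\le12$ and $r\le1$, then $\mathsf N(\mathbf m)\in\CC$. In particular, $\mathsf N(\mathbf m)\in\CC$ whenever $w+4r\le12$.
\end{cor}
\begin{proof}
Each zero entry contributes a factor $\mot(\PP^1)$, so we may assume that all entries are $1$ or $2$. By Lemma \ref{genus0}, $\mathsf N(\mathbf m)$ then differs by a Tate motive from $\mathsf Y_{4,w+2r}(T)$, where $T$ is the locus on which $r$ given pairs of points coincide. The first claim follows from Corollary \ref{range}.

For the second claim, pass to $\mathcal H_4$ as in \eqref{compare}. The case $r=0$ follows from \eqref{jac} and \eqref{g1}. For $r=1$, we must take the motive of $\mathsf H^{\otimes w}$ on the complement of the branch divisor in the universal conic over $\mathcal H_4$. The branch divisor is $\M_{1,1}$, so \eqref{g1} applies again. Finally, if $w+4r\le12$ and $r\ge2$, then $w+2r\le8$.
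\end{proof}

\section{Proof of Proposition \ref{s14}}\label{sec:14}

\subsection{A sum over plane quartics}
Vanishing of a motive can be checked after a field extension, so we work over $\mathbb C$. Let $W$ be the $15$-dimensional space of ternary quartic forms, and let
\[
\mathsf X=\mot\Big(\PP W\times(\PP^2)^{12},\ \K\big(F(p_1)\cdots F(p_{12})\big)\Big)^{\sgn}\,.
\]
The construction of $\mathsf Y_{4,12}^{\sgn}$ is $\PGL_2$-equivariant and can be carried out in any $\PP^1$-bundle. Let $\mathsf A$ be the motive of the total space for the bundle $\mathrm{Fl}\to\PP^2$, where $\mathrm{Fl}$ is the variety of flags in the plane. By projective duality, the bundle $\mathrm{Fl}\to(\PP^2)^\vee$ gives the same motive $\mathsf A$. We will prove:
\begin{enumerate}[(a)]
\item there is an isomorphism $\mathsf X\cong\mathsf A\otimes\LL^{12}$;
\item there is a morphism $\mathsf X\to\mathsf A\otimes\LL^{10}$ with Tate cone.
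\end{enumerate}
By Lemma \ref{nil}, the two statements imply $\mathsf A\in\TT$. The space defining $\mathsf A$ is the quotient of
$\PGL_3\times\PP V_4\times(\PP^1)^{12}$
by a parabolic subgroup, so $\mathsf Y_{4,12}^{\sgn}\in\TT$ by Lemma \ref{torsor}. By Lemmas \ref{equiv} and \ref{weights}, $\Sm[14]$ is then a direct sum of powers of $\LL$. Its cohomology is zero, since there are no cusp forms of weight $14$ for $\mathrm{SL}_2(\mathbb Z)$. Hence $\Sm[14]=0$.

\subsection{Proof of (a)}
We sum over the points first. The stalk of the pushforward at $F\in\PP W$ is
\[
(\mathsf H_F^{\otimes12})^{\sgn}\,,\qquad\mathsf H_F=\mot(\PP^2,\K(F))\,.
\]
Call $F$ a \emph{cone} if it is a binary quartic in two linear forms. If $F$ is not a cone, we claim that $\mathsf H_F$ is a direct sum of at most $7$ powers of $\LL$, so that the stalk vanishes.

A reduced quartic other than four concurrent lines has only simple singularities. The surface $y^2=F$ then has only rational double points, and its minimal resolution is a rational surface of Picard rank $8$. So $\mathsf H_F$ is a sum of at most $7$ copies of $\LL$. There are four orbits of nonreduced quartics which are not cones. For the square of a smooth conic, $\mathsf H_F=\LL^2$. The others are the double line at infinity together with one of the affine conics
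\[
xy-1\,,\qquad y-x^2\,,\qquad xy\,.
\]
Summing over $y$ first, we find $\mathsf H_F=\LL$, $0$, $0$, respectively. The claim is proven.

Thus $\mathsf X$ can be computed on the closed set of cones. The vertex $o$ of a cone is unique unless $F$ is a fourth power, where $\mathsf H_F=\LL^2$ and the stalk again vanishes. So $\mathsf X$ can also be computed on the space of pairs $(o,F)$. The Kummer motive is zero when some $p_i$ equals $o$, and projection from $o$ is an $\A^1$-bundle over the pencil of lines through $o$. We obtain $\mathsf X\cong\mathsf A\otimes\LL^{12}$. \qed

\subsection{Proof of (b)}
We now sum over $F$ first. Since we take sign parts, we may assume that the $p_i$ are distinct. Restriction to a line is a surjection $W\to V_4$ with kernel of dimension $10$. The closed locus of collinear configurations therefore contributes $\mathsf A\otimes\LL^{10}$. Restriction to that locus is the morphism in (b). We must show that the other configurations contribute a Tate motive.

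Call a finite set of points \emph{$m$-dependent} if the evaluations of forms of degree $m$ at these points satisfy a linear relation with all coefficients $c_i$ nonzero. By Proposition \ref{poisson}, only $4$-dependent configurations contribute. The following classification of Cayley--Bacharach type is classical.

\begin{lem}\label{CB}
A $4$-dependent set of $12$ points in $\PP^2$ which is not collinear is of one of three types:
\begin{enumerate}
\item[\textup{(i)}] it lies on a smooth conic;
\item[\textup{(ii)}] it lies on two lines, with at least $5$ points on each line away from the node;
\item[\textup{(iii)}] it is the transverse intersection of a cubic and a quartic.
\end{enumerate}
\end{lem}
\begin{proof}
A nonempty $m$-dependent set has at least $m+2$ points, and its points off a curve of degree $j$ form an $(m-j)$-dependent set. Moreover, the images of the forms of degrees $j$ and $m-j$ under evaluation are orthogonal for the nondegenerate pairing $\sum c_iu_iv_i$. A $3$-dependent set which is not collinear imposes $3$ conditions on lines and at least $4$ on conics, so it has at least $7$ points.

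If our set lies on a conic, we are in case (i) or (ii). Suppose it does not. By orthogonality, it imposes at most $9$ conditions on cubics, so it lies on a cubic $G$. It imposes at most $11$ conditions on quartics, so it lies on a quartic $G'$ not divisible by $G$. If $\gcd(G,G')$ has degree $2$, then at most $2$ points lie off that conic, and hence none do. If the degree is $1$, then at most $6$ points lie off that line, and hence they are collinear. Both cases put the set on a conic. So $G$ and $G'$ are coprime, and B\'ezout's theorem gives (iii).
\end{proof}

The conic in (i) and (ii) and the cubic in (iii) are determined by the points. By Lemma \ref{torsor}(ii), we may fix the curve whenever it varies in finitely many orbits.

\vspace{5pt}
\noindent\emph{Type (i).} Quartics restrict surjectively to binary forms of degree $8$ on the conic. Since $12\le8+4$, the contribution is Tate by Corollary \ref{range}.

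\vspace{5pt}
\noindent\emph{Type (ii).} Put the node at $\infty$ on both lines, and let $x_1,\dots,x_a$ and $x'_1,\dots,x'_b$ be the finite points. We have $5\le a,b\le7$. Quartics restrict to the pairs of polynomials of degree at most $4$ with equal coefficients of $t^4$. A relation is therefore given by
\[
c_i=\frac{h(x_i)}{\prod_{j\ne i}(x_i-x_j)}\,,\qquad c'_i=\frac{h'(x'_i)}{\prod_{j\ne i}(x'_i-x'_j)}\,,\qquad h_{a-5}+h'_{b-5}+c_\infty=0\,.
\]
Here $h$ and $h'$ are polynomials of degrees at most $a-5$ and $b-5$, subscripts denote their coefficients, and the term $c_\infty$ is present only if the node is one of the points.

Stratify by the degrees of $h$ and $h'$, and factor out their leading coefficients $\lambda$ and $\lambda'$. By Proposition \ref{poisson} and Lemma \ref{torsor}, it suffices to treat the resulting tensor product of three motives. The two which come from the lines are Tate by Lemma \ref{genus0}, since $h$ and $h'$ have degree at most $2$. The third is the motive of the space of $(\lambda,\lambda',c_\infty)$ with coefficients in the Kummer motive of a monomial. That space is empty, a torus, or the complement of three lines through the origin in a plane. After extracting square roots of the coordinates, it becomes a union of tori or a $\Gm$-torsor over an open subset of a conic. So the third motive is also Tate.

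\vspace{5pt}
\noindent\emph{Type (iii).} The cubic $G$ is reduced, and the points lie in its smooth locus. Let $B$ be the space of tuples $(G,p_1,\dots,p_{12})$ with $G$ a reduced cubic, $p_i$ smooth points of $G$, and
\[
\mathcal O_G(p_1+\dots+p_{12})\cong\mathcal O_G(4)\,.
\]
The configurations of type (iii) form the complement of the diagonals in $B$. Each has a unique relation up to scale, with $c_i$ the residue at $p_i$ of $\omega/G'$. Here $\omega$ generates the dualizing sheaf of $G$, and $G'$ is a quartic cutting out the points. By Proposition \ref{poisson}, the pushforward from $\PP W$ is a Tate twist of the equivariant rank $1$ local system
\[
\mathcal L=\K(\textstyle\prod c_i)\otimes\sgn\,.
\]
Near a point of $B$ where some of the $p_i$ coincide, $\prod c_i=u/\delta^2$. Here $u$ is a symmetric unit, and $\delta$ is the product of the Vandermonde determinants of the clusters in local coordinates on $G$. Hence $\mathcal L$ extends to a local system on $B$, of order at most $2$, and the stabilizers in $\Sigma_{12}$ act trivially on its fibres.

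The singular reduced cubics form finitely many orbits. For each of them, the fibre of $B$ and all intersections of diagonals in it are disjoint unions of tori or affine spaces, by the group law on $\mathrm{Pic}^0(G)$. A local system of rank $1$ and finite order on such a space has Tate motive. So the singular cubics contribute a Tate motive by inclusion--exclusion.

Over the smooth cubics, we may keep the diagonals, since we take sign parts. The local system $\mathcal L$ descends to the projective bundle $B/\Sigma_{12}$, and therefore to the stack $\mathcal G$ of smooth cubics modulo $\PGL_3$. By Lemma \ref{sign}, the stalk on $\mathcal G$ of the sign part is $\mathcal L\otimes(\mathsf H^{\otimes11})^{\sgn}$. Choose a flex as origin. The involution $-1$ acts on $\mathsf H^{\otimes11}$ by $-1$. It acts trivially on $\mathcal L$, as we see by pulling back along $\M_{1,1}\to\mathcal G$ and noting that $-1$ is a square in $\mathrm{SL}_2(\mathbb Z)$. The pushforward to the coarse space of $\mathcal G$ thus vanishes. By Lemma \ref{torsor}(i), the smooth cubics contribute zero.

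\vspace{5pt}
The proofs of (b) and of Proposition \ref{s14} are complete. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Sextics with twelve points}

\begin{prop}\label{twelve}
We have $\mathsf Y_{6,12}\in\CC$.
\end{prop}
\begin{proof}
The dual form $g$ is a quartic. Let $K^\circ=K\smallsetminus K^\flat$ be the locus where it is squarefree. By Propositions \ref{poisson} and \ref{flat}, it suffices to prove
\begin{equation}\label{goal}
\mot\big(\PP K^\circ,\K(\textstyle\prod c_i)\big)\in\CC\,.
\end{equation}
If three of the $x_i$ coincide, then \eqref{dual} has a double root. So $(x,c)\mapsto(g,x)$ maps $\PP K^\circ$ to the open set
\[
U\subset\PP V_4^\circ\times(\PP^1)^{12}
\]
where no three points coincide.

Let $D_{ij}\subset U$ be the divisor $x_i=x_j$, and let $Z_{ij}\subset D_{ij}$ be the locus $g(x_i)=0$. The $Z_{ij}$ are smooth of codimension $2$. They meet only when their pairs of indices are disjoint, and then transversally. Let $\widetilde U\to U$ be the blowup along all the $Z_{ij}$, and let $\widetilde D_{ij}$ be the strict transforms. We claim
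\begin{equation}\label{blowup}
\PP K^\circ=\widetilde U\smallsetminus\bigcup\widetilde D_{ij}\,.
\end{equation}
Normalize $g$ locally. Away from the diagonals, \eqref{dual} is equivalent to
\begin{equation}\label{ci}
c_i=\frac{g(x_i)}{\prod_{j\ne i}(x_i-x_j)}\,.
\end{equation}
Near a point of $D_{12}$, put $\gamma(t)=g(t)/\prod_{j\ge3}(t-x_j)$. Reducing \eqref{dual} modulo $(t-x_1)(t-x_2)$ gives the equations
\[
(x_1-x_2)\,c_1=\gamma(x_1)\,,\qquad c_1+c_2=\frac{\gamma(x_1)-\gamma(x_2)}{x_1-x_2}\,.
\]
The divided difference is regular, so we have adjoined $g(x_1)/(x_1-x_2)$ to the coordinate ring. The result is the complement of $\widetilde D_{12}$ in the blowup along $Z_{12}$. Different colliding pairs give independent equations, which proves \eqref{blowup}.

Let $\epsilon$ be the equation of the total exceptional divisor, and define
\[
\widetilde\K=\K\big(g(x_1)\cdots g(x_{12})/\epsilon^2\big)
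\]
on $\widetilde U$. By \eqref{ci}, $\widetilde\K$ restricts to $\K(\prod c_i)$ on $\PP K^\circ$. For a set $I$ of disjoint pairs, possibly empty, let $D_I$ and $\widetilde D_I$ be the corresponding intersections of divisors. We claim
\begin{equation}\label{down}
\mot(\widetilde D_I,\widetilde\K)\cong\mot\Big(D_I,\K\Big(\prod_{i\text{ not in a pair of }I}g(x_i)\Big)\Big)\,.
\end{equation}
On $\widetilde D_{ij}$, the ratio $g(x_j)/g(x_i)$ equals $1$, and $g(x_i)$ is a local equation of the exceptional divisor over $Z_{ij}$. So each pair in $I$ contributes the square of a unit. The map $\widetilde D_I\to D_I$ is the blowup along the $Z_{kl}$ with $k,l$ not in pairs of $I$. Away from these centres, the two Kummer motives agree. On a centre, the motive on the right of \eqref{down} vanishes. So does the pushforward of $\widetilde\K$, since the fibre has a factor $\PP^1$ on which $\widetilde\K$ is the Kummer motive of a product of two distinct linear forms. The claim follows.

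By inclusion--exclusion, it remains to show that the right side of \eqref{down} lies in $\CC$. The space $D_I$ is the complement in $\PP V_4^\circ\times(\PP^1)^{12-|I|}$ of the loci where three of the original points coincide. Every intersection of these loci is given by a partition of $\{1,\dots,12\}$ in which each pair of $I$ lies in a block and each block of size $2$ belongs to $I$. The motive of the intersection is $\mathsf N(\mathbf m)$, where $m_j$ counts the elements of the $j$th block which are not in pairs of $I$. If $m_j$ is positive and even, the block has even size different from $2$, and hence size at least $4$. So
\[
w+4r\le12\,.
\]
Corollary \ref{N} and a second application of inclusion--exclusion prove \eqref{goal}.
\end{proof}

\subsection{Singular sextics}\label{sec:singular}
Let $O\subset\PP V_6$ be the open set of sextics with at least four roots of odd multiplicity, and let
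\[
O'=O\smallsetminus\PP V_6^\circ\,.
\]
After ordering the roots, Lemma \ref{genus0} shows that the complement of $O$ contributes a Tate motive to $\mathsf Y_{6,n}$ for every $n$.

\begin{lem}\label{nodal}
The contribution of $O'$ to $\mathsf Y_{6,n}$ lies in $\TT$ for $n\le8$ and in $\CC$ for $n\le12$.
\end{lem}
\begin{proof}
The map $\PP^1\times\PP V_4^\circ\to O'$ given by $(z,f)\mapsto[t,z]^2f(t)$ is finite and bijective. The Kummer motive pulls back to $\K(\prod f(x_i))$, extended by zero from the complement of the divisors $x_i=z$. The intersection of $j$ of these divisors has motive $\mathsf N(j,1,\dots,1)$, with $n-j$ entries after the first. For these tuples, $r\le1$ and $w+2r\le n$. We conclude by Corollary \ref{N}.
\end{proof}

We combine Lemma \ref{nodal} with Corollary \ref{range}, Proposition \ref{twelve}, and \eqref{compare}. The motive $\mot(\M_2,\mathsf H^{\otimes w})$ then lies in $\TT$ for $w\le9$ and in $\CC$ for $w\le13$. After removing the diagonals from the fibre powers of the universal curve, we find
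\begin{equation}\label{g2}
\mot(\M_{2,n})\in\TT\ \text{ for }n\le9\,,\qquad\mot(\M_{2,n})\in\CC\ \text{ for }n\le13\,.
\end{equation}

\subsection{Stable curves}
Let $n\le13$, and stratify $\Mbar_{2,n}$ by dual graphs. The motive of the stratum of a graph $\Gamma$ is
\[
\Big(\bigotimes_v\mot(\M_{g(v),n(v)})\Big)^{\mathrm{Aut}(\Gamma)}\,.
\]
The factors of genus $0$ are Tate. There are three possibilities for the vertices of positive genus.
\begin{enumerate}[(i)]
\item There is one vertex of genus $2$. Its valence is at most $13$, and \eqref{g2} applies.
\item There are two vertices of genus $1$. Their valences add up to at most $15$. By Corollary \ref{m1}, one factor is Tate and the other lies in $\CC$.
\item There is one vertex of genus $1$. Its valence is at most $15$, and equality forces it to carry a loop. The flip of the loop is an automorphism of $\Gamma$, so Corollary \ref{m1} applies in all cases.
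\end{enumerate}
Hence $\mot(\Mbar_{2,n})\in\CC$, and Theorem \ref{main} follows from Lemma \ref{weights}. \qed

\section{Proof of Theorem \ref{ten}}\label{sec:ten}

\subsection{Genus 1}
The boundary of $\Mbar_{1,11}$ is Tate by Corollary \ref{m1}. By the same result, the invariants of $\mot(\Mbar_{1,11})$ under a transposition are Tate. Every irreducible representation of $\Sigma_{11}$ other than the sign has a nonzero vector fixed by a transposition. So the complement $T_1$ of $\Sm[12]$ is Tate, and it is a direct sum of powers of $\LL$ by Lemma \ref{weights}.

\subsection{Cusps and elliptic tails}
Let $\mathcal V'$ be the stack of integral curves of arithmetic genus $2$ with $10$ distinct smooth markings and at most one singular point, which is a node or a cusp.

\begin{lem}\label{cusp}
The motive $\mot(\mathcal V')$ is Tate.
\end{lem}
\begin{proof}
The curves in question are the double covers $C:y^2=f$ with $f$ in the cone over $O$. By Lemma \ref{torsor}, we may replace $\mathcal V'$ by the configuration space of $10$ smooth points of $C$ over that cone. We apply inclusion--exclusion to the diagonals in $C^{10}$ and to the loci where a marking is the singular point. The intersections are fibre powers $C^k$, with $k\le10$ over the cone on $O$, or with $k\le9$ over the cone on $O'$.

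Expand the relative motive $(\one\oplus\mathsf H\oplus\LL)^{\otimes k}$. The odd powers of $\mathsf H$ contribute zero, as we see by summing over the scalings of $f$. For even $w$, we obtain the parts of $\mathsf Y_{6,w}$ over $O$ with $w\le10$, and over $O'$ with $w\le8$. The former are Tate by Corollary \ref{range} and the first paragraph of Section \ref{sec:singular}. The latter are Tate by Lemma \ref{nodal}.
\end{proof}

Consider the gluing map and the projection
\[
\Mbar_{2,10}\ \stackrel{\xi}{\longleftarrow}\ \Mbar_{1,11}\times\Mbar_{1,1}\ \stackrel{\mathsf{pr}}{\longrightarrow}\ \Mbar_{1,11}\,.
\]

\begin{lem}\label{rho}
The morphism $\mathsf{pr}_*\xi^*:\mot(\Mbar_{2,10})\to\mot(\Mbar_{1,11})\otimes\LL$ has a Tate cone.
\end{lem}
\begin{proof}
Let $\mathcal V\subset\Mbar_{2,10}$ be the open union of $\M_{2,10}$, the stratum of irreducible curves with one node, and
\[
D=\M_{1,11}\times\Mbar_{1,1}\,.
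\]
On a stratum outside $\mathcal V$, a vertex of genus $2$ has valence at most $9$, and a vertex of genus $1$ has valence at most $11$. If the valence is $11$, the vertex carries a loop or is joined by two edges to a rational vertex with one marking. In both cases, an automorphism of the graph exchanges two of its half-edges and acts trivially on the other factors. So the complement of $\mathcal V$ is Tate by \eqref{g2} and Corollary \ref{m1}.

Replacing unmarked elliptic tails by cusps defines the proper morphism from stable to pseudostable curves, see \cite{HH} and, for pointed curves, \cite{CTV}. It restricts to a proper morphism $\mathcal V\to\mathcal V'$, which is an isomorphism away from $D$ and is the projection to $\M_{1,11}$ on $D$. We obtain a triangle
\[
\mot(\mathcal V')\longrightarrow\mot(\mathcal V)\longrightarrow\mot(\M_{1,11})\otimes\LL\,,
\]
where the second map is restriction to $D$ followed by integration over $\Mbar_{1,1}$. Since $\xi^{-1}(\mathcal V)=D$, the second map is compatible with $\mathsf{pr}_*\xi^*$ under
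\[
\mot(\mathcal V)\to\mot(\Mbar_{2,10})\,,\qquad\mot(\M_{1,11})\to\mot(\Mbar_{1,11})\,.
\]
Both of these maps have Tate cones, so the result follows from Lemma \ref{cusp}.
\end{proof}

\subsection{The correspondence \texorpdfstring{$q_*p^*$}{q p}}

\begin{lem}\label{section}
The restriction of $\mathsf{pr}_*\xi^*q_*p^*$ to $\Sm[12]$ is the inclusion $\Sm[12]\subset\mot(\Mbar_{1,11})$.
\end{lem}
\begin{proof}
We use the formula of \cite[Appendix A]{GP} for the intersection of boundary strata. The edge of $q$ is nonseparating and the edge of $\xi$ is separating, so there is no excess. The fibre product has two components,
\[
\Mbar_{1,11}\times\Mbar_{0,3}\qquad\text{and}\qquad\Mbar_{0,13}\times\Mbar_{1,1}\,,
\]
according to which vertex carries the loop. The first maps to $\Mbar_{1,12}$ by a section of $p$, and it contributes the identity. The contribution of the second factors through the $\Sigma_{11}$-equivariant pullback
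\[
\mot(\Mbar_{1,11})\longrightarrow\mot(\Mbar_{0,12}\times\Mbar_{1,1})\,.
\]
By \eqref{leaf}, applied to a leaf of each tree rooted at the twelfth point, the target has no sign part. So the second contribution vanishes on $\Sm[12]$.
\end{proof}

Compose $\mathsf{pr}_*\xi^*$ with the projection to the sign part. The resulting morphism
\[
\mot(\Mbar_{2,10})\longrightarrow\Sm[12]\otimes\LL
\]
has a Tate cone by Lemma \ref{rho} and the decomposition of $\mot(\Mbar_{1,11})$. It is split by $q_*p^*$ by Lemma \ref{section}. Its kernel $T_2$ is thus a Chow motive in $\TT$, and hence a direct sum of powers of $\LL$ by Lemma \ref{weights}. The proof of Theorem \ref{ten} is complete. \qed

\end{document}
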